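\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\kappa}
\newcommand{\dd}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\m}{\mathfrak m}
\newcommand{\sR}{\mathsf R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
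\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Invariant measures for mKdV]{Invariant measures for the periodic mKdV equation at every regularity above white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53, 35Q55, 37K10, 60H30}
\keywords{Modified Korteweg--de Vries equation, cubic Schr\"odinger equation, invariant measures, quasi-invariance, commuting flows}

\begin{abstract}
We study the modified Korteweg--de Vries equation (mKdV) on the circle. For $\frac12<s<1$, Chapouto and Forlano (2023) used a conservation law at the level of $H^s$ and a mass cut-off to construct invariant weighted Gaussian measures for the defocusing equation. We extend their theorem to every $s>0$ and to both signs of the nonlinearity. In the defocusing case with $0<s<1$, we show that no cut-off is needed. For $s\le\frac12$ the measures live outside $L^2$, and we construct a global large-data flow of the renormalized equation there. It follows that the Gaussian measure with covariance $(1-\dd_x^2)^{-s}$ is quasi-invariant for all $s>0$. The same results hold for the renormalized complex mKdV and cubic Schr\"odinger equations.
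\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the real-valued modified Korteweg--de Vries equation (mKdV)
\begin{equation}\label{mkdv}
\dd_tq=-\dd_x^3q+6\sigma q^2\dd_xq
\end{equation}
on $\T=\R/\Z$, which is defocusing for $\sigma=1$ and focusing for $\sigma=-1$. It is globally well-posed in $L^2(\T)$ \cite{KT1,Fo}. For data of infinite mass one uses instead Bourgain's renormalized equation \cite{B93}
\begin{equation}\label{rmkdv}
\dd_tq=-\dd_x^3q+6\sigma\Big(q^2-\int_\T q^2\,dx\Big)\dd_xq .
\end{equation}
In $L^2(\T)$, the two flows differ by the spatial translation by $6\sigma t\|q\|_{L^2}^2$.

Each conservation law $\mathcal E$ of this completely integrable equation suggests an invariant measure ``$e^{-\mathcal E(q)}dq$''. If the quadratic part of $\mathcal E$ is comparable to $\|q\|_{H^s}^2$, this should be a weighted Gaussian measure whose samples just fail to lie in $H^{s-\frac12}(\T)$. The case $s=1$ is the Gibbs measure of Lebowitz--Rose--Speer \cite{LRS} and Bourgain \cite{B94}. Higher integer values of $s$ were treated by Zhidkov \cite{Zh} for KdV and the cubic nonlinear Schr\"odinger equation (NLS). For complex mKdV, integers $s\ge2$ were treated by Kenig--Nahmod--Pavlovi\'c--Staffilani--Visciglia \cite{KNPSV}, and $s=1$ by Lee--Pavlovi\'c--Staffilani--Visciglia \cite{LPSV}. See \cite{TV,Tz} for the Benjamin--Ono equation. The value $s=0$ corresponds to white noise, for which a recent preprint of Deya \cite{De} constructs a measure-preserving flow of the renormalized defocusing NLS.

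Fractional values of $s$ were reached by Chapouto and Forlano \cite{CF}, building on the conserved quantities of Killip--Vi\c san--Zhang \cite{KVZ} and on \cite{HKV,FKV}. Their main theorem gives invariant measures for \eqref{mkdv} when $\sigma=1$, $\frac12<s<1$, and the mass is cut off. They left open the singular range $0<s\le\frac12$, where neither the measure nor suitable dynamics were available \cite[Remark 1.6]{CF}. They expected larger $s$ to require further cut-offs, and the focusing case to require a density that changes with the cut-off \cite[Remarks 1.5 and 1.7]{CF}. They also asked whether the cut-off is needed in the defocusing case. We address these four points.

Let us define the measures. For smooth $q$ and $r=\sigma\bar q$, let $\Delta(z,q)$ be half the trace of the monodromy matrix of
\begin{equation}\label{ZS}
\psi'=\begin{bmatrix}z&q\\ r&-z\end{bmatrix}\psi,\qquad z\in\C .
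\end{equation}
For $\kk>0$ we consider the normalized Lyapunov exponent and its quadratic part,
\[
\Lambda(\kk,q)=\sigma\big(|\Re\arccosh\Delta(\kk,q)|-\kk\big),\qquad
\Lambda^{[2]}(\kk,q)=\sum_{\xi\in2\pi\Z}\frac{2\kk\,|\ft q(\xi)|^2}{4\kk^2+\xi^2}.
\]
Lemma \ref{L:ric} extends $\Delta$, and hence $\Lambda$, to all distributions that occur below. Given $s>0$, put
\[
k=\lfloor s\rfloor+1,\qquad D=D_1\cdots D_k,\qquad D_jf(\kk)=f(\kk)-2^{1-2j}f(\kk/2),
\]
and define
\begin{align}
Q_s(q)&=\tfrac12\|q\|_{L^2}^2+\int_1^\infty\kk^{2s}D\Lambda^{[2]}(\kk,q)\,d\kk
=:\tfrac12\sum_\xi\big(1+\m_s(\xi)^2\big)|\ft q(\xi)|^2,\label{Qs}\\
E_s(q)&=\int_1^\infty\kk^{2s}D\big[\Lambda-\Lambda^{[2]}\big](\kk,q)\,d\kk .\label{Es}
\end{align}
By Lemma \ref{L:ms}, $1+\m_s(\xi)^2\sim\jb\xi^{2s}$. Let $\mu_s$ be the Gaussian measure ``$Z^{-1}e^{-Q_s(q)}dq$''. Its samples lie in $H^\rho(\T)$ exactly for $\rho<s-\frac12$. Finally, set
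\[
d\nu_s=e^{-E_s(q)}\,d\mu_s .
\]
For $\sigma=1$ and $\frac12<s<1$, the measure of \cite{CF} is the normalized restriction of $\nu_s$ to $\{\|q\|_{L^2}^2\le R\}$; see Remark \ref{R:same}.

\begin{theorem}[Invariant measures for mKdV]\label{T:main}
Let $s>0$ and $\sigma=\pm1$. The integral \eqref{Es} converges absolutely $\mu_s$-almost surely, so that $\nu_s$ is a $\sigma$-finite measure equivalent to $\mu_s$. Moreover:

\noindent{\rm(i)} $\nu_s$ is invariant under the global flow of \eqref{rmkdv} given by Theorem \ref{T:flow}. If $s>\frac12$, it is also invariant under the flow of \eqref{mkdv}.

\noindent{\rm(ii)} If $\sigma=1$ and $0<s<1$, then $\nu_s$ is finite. Its normalization is thus an invariant probability measure with no cut-off.

\noindent{\rm(iii)} If $s>\frac12$, then $\mathbf 1_{\{\|q\|_{L^2}^2\le R\}}e^{-E_s}\in L^p(d\mu_s)$ for all $R>0$ and $p<\infty$. A mass cut-off alone thus gives an invariant probability measure.

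\noindent{\rm(iv)} In all cases there is a positive conserved function $\chi$ such that $\chi\,d\nu_s$ is an invariant probability measure equivalent to $\mu_s$.
\end{theorem}

To describe the dynamics, let $Y^a$ be the Fourier--Lebesgue space with norm
\[
\|q\|_a=\sup_{\xi\in2\pi\Z}\jb\xi^a|\ft q(\xi)| .
\]
It has full $\mu_s$-measure when $a<s$. We give its closed ball $B^a_R$ of radius $R$ the topology of convergence of each Fourier coefficient. This topology is compact and is induced by $\|\cdot\|_{a'}$ for any $a'<a$.

\begin{theorem}[Global dynamics]\label{T:flow}
Let $\sigma=\pm1$, $0<a<1$ and $R>0$. There is $R'$ such that the solution map of \eqref{rmkdv} for smooth data extends uniquely to a continuous map
\[
\R\times B^a_R\ni(t,q)\mapsto\Phi_t(q)\in B^a_{R'} .
\]
The maps $\Phi_t$ form a group on $Y^a$ and conserve $\Delta$.
\end{theorem}

The closest earlier result is due to Kappeler and Molnar \cite{KM}, who also define solutions as limits of smooth ones. In $\mathcal FL^p(\T)$, $2<p<\infty$, they proved local well-posedness of the defocusing equation, and global well-posedness for small data and either sign. Oh and Wang \cite{OW} proved global a priori bounds in these spaces, but the existence time in \cite{KM} is not given in terms of the norm. To our knowledge, even local solutions were not known for large focusing data at this regularity.

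\begin{corollary}\label{C:qi}
Let $s>0$, $\lambda>0$ and $\sigma=\pm1$. The Gaussian measure ``$Z^{-1}e^{-\frac\lambda2\|q\|_{H^s}^2}dq$'' is equivalent to a $\Phi_t$-invariant probability measure. In particular it is quasi-invariant. For each $\rho<s-\frac12$ and almost every $q$, there are $t_n\to\infty$ with $\|\Phi_{t_n}(q)-q\|_{H^\rho}\to0$.
\end{corollary}

These three statements also hold for the renormalized complex mKdV and cubic NLS equations; see Theorem \ref{T:NLS}.

\begin{remark}
For $\sigma=1$, the Miura map $q\mapsto\dd_xq+q^2-\int q^2$ sends smooth solutions of \eqref{rmkdv} to solutions of KdV, and it is continuous from $L^2$ to $H^{-1}$. By the well-posedness of KdV in $H^{-1}$ \cite{KT2,KV}, it therefore carries our probability measures with $s>\frac12$ to invariant measures for KdV, as in \cite{CF}.
\end{remark}

\begin{remark}
We make no claim about $s=0$, or about the finiteness of $\nu_s$ when $\sigma=1$ and $s\ge1$.
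\end{remark}

Let us outline the proofs. We compute $\Lambda$ from a Riccati equation, which can be solved in the Wiener algebra for any $q\in Y^a$. On bounded sets, $E_s$ grows subquadratically in a H\"older norm, so Fernique's theorem gives local integrability. To remove the cut-off, we write $\dd_\kk(\kk\Lambda)$ as a sum of squares, in the spirit of Kotani's identities \cite{Ko}. This lets us dominate $\nu_s$, one scale at a time, by Gaussian measures.

For the dynamics we use the method of commuting flows of Killip and Vi\c san \cite{KV}. Our approximating Hamiltonians are contour integrals of a power of the Floquet exponent, which we expand gap by gap as in \cite{KM}. The difference of two of them generates very fast rotations of the high modes. These rotations have period exactly $2\pi$, so the angles can be reduced modulo $2\pi$, and the reduced vector field is weakly small. Birkhoff coordinates are used only near $q=0$, which is why the argument covers large focusing data. Invariance under the approximating flows is proved by the almost conservation argument of \cite{TV}, as in \cite{CF}.

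Section \ref{S:pre} contains the spectral preliminaries. The measures are constructed in Section \ref{S:con} and the flow in Section \ref{S:flow}. Section \ref{S:inv} proves invariance, and Section \ref{S:NLS} treats the complex-valued equations.

\section{Preliminaries}\label{S:pre}

\subsection{Notations}
We write $\ft f(\xi)=\int_0^1e^{-i\xi x}f\,dx$ for $\xi\in2\pi\Z$, and $\dd=\dd_x$. The projection onto $|\xi|\le2\pi M$ is $\pi_M$, and $\pi_{>M}=1-\pi_M$. The Wiener algebra $W$ has norm $\|\ft f\|_{\ell^1}$, and $C^\rho=B^\rho_{\infty,\infty}(\T)$. Recall that the $C^\rho$-norm has Gaussian tails under $\mu_s$ when $\rho<s-\frac12$.

We put $\sR_\pm=(2z\pm\dd)^{-1}$ and $\|f\|_{H^\rho_\kk}^2=\sum(4\kk^2+\xi^2)^\rho|\ft f(\xi)|^2$. For $z=\kk>0$, the operators $\sR_\pm$ are isometries from $H_\kk^{-1/2}$ to $H_\kk^{1/2}$.

Unless stated otherwise, $q$ is complex-valued and $r=\sigma\bar q$. We regard \eqref{rmkdv} as the restriction to real $q$ of the equation, studied in \cite{Ch},
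\begin{equation}\label{cmkdv}
\dd_tq=-q'''+6\Big(qr-\int_\T qr\Big)q'-6\Big(\int_\T rq'\Big)q .
\end{equation}

For $\frac12<\beta<1$ and $\kk\ge\frac12$, define
\[
[f]_\kk=\|f\|_{L^\infty}+\sup_{x\ne y}\frac{|f(x)-f(y)|}{(\kk|x-y|)^\beta},\qquad
b_\kk(q)=\sup_{0<y-x\le1/\kk}\frac{|\int_x^yq|}{(\kk(y-x))^\beta}.
\]
The first is an algebra norm. The second satisfies
\begin{equation}\label{bk}
b_\kk(q)\les\kk^{-\beta}\|q\|_{C^{\beta-1}},\qquad b_\kk(q)\le(K/\kk)^\beta b_K(q)\quad\text{for }\kk\ge K .
\end{equation}

\begin{lemma}\label{L:hol}
For smooth $q,f,\phi$ and $z=\kk\ge\frac12$,
\begin{align}
[\sR_\pm(qf)]_\kk&\les b_\kk(q)[f]_\kk,\label{h1}\\
\|f\phi\|_{H_\kk^{\pm1/2}}&\les[f]_\kk\|\phi\|_{H_\kk^{\pm1/2}},\label{h2}\\
\|q\phi\|_{H_\kk^{-1/2}}&\les b_\kk(q)\|\phi\|_{H_\kk^{1/2}}.\label{h3}
\end{align}
\end{lemma}

\begin{proof}
Since $2\beta>1$, Young's inequality for Stieltjes integrals \cite{Yo} gives $b_\kk(qf)\les b_\kk(q)[f]_\kk$. The formula $\sR_+q(x)=2\kk\int_0^\infty e^{-2\kk h}(\int_{x-h}^xq)\,dh$ and its mirror image give $[\sR_\pm q]_\kk\les b_\kk(q)$. This proves \eqref{h1}. The upper sign in \eqref{h2} follows from
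\[
\|\phi\|_{H^{1/2}_\kk}^2\sim\kk\|\phi\|_{L^2}^2+\int_0^{1/\kk}\|\phi(\cdot+h)-\phi\|_{L^2}^2\frac{dh}{h^2}
\]
and $2\beta>1$, and the lower sign follows by duality. For \eqref{h3}, put $f=\sR_+q$, write $q\phi=(2\kk+\dd)(f\phi)-f\phi'$, and use \eqref{h1} and \eqref{h2}.
\end{proof}

\subsection{Structures for mKdV}
In this subsection $q$ and $r$ are independent, and at first smooth. Let $u,v$ be periodic solutions of the Riccati equations
\begin{equation}\label{ric}
(2z+\dd)u=r-qu^2,\qquad(2z-\dd)v=q-rv^2
\end{equation}
that satisfy $|uv|<1$ and depend smoothly on the parameters. Set
\[
A=\int_\T qu\,dx,\quad p=z+A,\quad g=\frac v{1+uv},\quad\wt g=\frac u{1+uv},\quad\gamma=\frac{-2uv}{1+uv}.
\]
The following identities are classical; compare \cite{FT,HKV}. Direct differentiation gives $\dd\log(1+uv)=rv-qu$ and
\begin{equation}\label{gid}
(2z-\dd)g=q(1+\gamma),\qquad(2z+\dd)\wt g=r(1+\gamma),\qquad\dd\gamma=2(q\wt g-rg).
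\end{equation}
Consequently,
\begin{equation}\label{Aid}
A=\int_\T rv,\qquad\Delta=\cosh p,\qquad dA=\int_\T(\wt g\,dq+g\,dr),\qquad\dd_zA=\int_\T\gamma ,
\end{equation}
where $d$ is the differential in $(q,r)$. The second identity holds because $(1,u)\exp\int_0^x(z+qu)$ solves \eqref{ZS}. For the last two, differentiate the first equation in \eqref{ric}, pair with $g$, and use $(2z-\dd+2qu)g=q$.

By \eqref{gid}, $2(z-w)[g(z)\wt g(w)-\wt g(z)g(w)]$ is the $x$-derivative of
\[
g(z)\wt g(w)+\wt g(z)g(w)+\tfrac12(1+\gamma(z))(1+\gamma(w)).
\]
Hence
\begin{equation}\label{invol}
\int_\T\big[g(z)\wt g(w)-\wt g(z)g(w)\big]dx=0 .
\end{equation}

Now let $q,r\in Y^a$, $0<a<1$, and $z\notin i\pi\Z$. Define
\[
e(z)=\sum_\xi\frac{|\ft q(\xi)|+|\ft r(-\xi)|}{|2z-i\xi|},\qquad e_*(z)=\sup_{n\in\Z,\,\pm}e(\pm z+i\pi n).
\]
Then $\|\sR_+r\|_W\le e$ and $\|\sR_+(qf)\|_W\le e_*\|f\|_W$. Let
\[
u_1=\sR_+r,\qquad u_m=-\sR_+\Big(q\sum_{j+l=m}u_ju_l\Big),\qquad A_m=\int_\T qu_m .
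\]
Thus $A_m$ is homogeneous of degree $2m$. Since the $n$th Catalan number is at most $4^n$,
\begin{equation}\label{cat}
\|u_m\|_W\le e(4ee_*)^{m-1},\qquad|A_m|\le\|\ft q\|_{\ell^\infty}\,e(4ee_*)^{m-1}.
\end{equation}
Call $z$ \emph{admissible} if $e\le\frac14$ and $ee_*\le\frac18$. In that case $u=\sum u_m$ solves \eqref{ric}, $\|u\|_W\le2e$, and $A=\sum A_m$. Moreover, $u\mapsto\sR_+(r-qu^2)$ is $\frac12$-Lipschitz on the ball of radius $1/(4e_*)$ in $W$. We construct $v$ in the same way.

When $r=\sigma\bar q$, we have $\sigma\Re A_1(\kk)=\Lambda^{[2]}(\kk)$. Also $v(-\bar z)=-\sigma\overline{u(z)}$, so
\begin{equation}\label{sym}
A(-\bar z)=-\overline{A(z)},\qquad A_m(-\bar z)=-\overline{A_m(z)} .
\end{equation}

\begin{lemma}\label{L:ric}
Let $0<a<1$, $\delta=a/2$ and $R>0$. If $N_0$ is large, then every point of
\[
\cD=\{z:\ |z|\ge\pi N_0,\ \operatorname{dist}(z,i\pi\Z)\ge\tfrac12\}
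\]
is admissible for all $q,r\in B^a_R$. The functions $A$, $u,v,g,\wt g,\gamma\in W$ and $g\in Y^1$ are holomorphic in $(z,q,r)$ in the interior of this set. With constants independent of $N_0$,
\begin{equation}\label{Dbd}
|A|+\|g\|_W+\|\wt g\|_W+\|\gamma\|_W\les|z|^{-\delta},\qquad\|g\|_b\les|z|^b\quad(0\le b\le1).
\end{equation}
The function $\Delta$ extends continuously to $\C\times B^a_R\times B^a_R$, and is holomorphic in $(z,q,r)$. The identity $\Delta=\cosh p$ holds at all admissible points, and the formula for $dA$, the first identity in \eqref{gid}, \eqref{invol} and \eqref{sym} hold on $\cD$.
\end{lemma}

\begin{proof}
Suppose $\operatorname{dist}(z,i\pi\Z)\ge\frac12$. Splitting the sum at $|\xi|=|z|$ and $|\xi|=4|z|$ gives $e(z)\les R\jb z^{-a}\log(2+|z|)$, and so $e_*(z)\les R$. This gives admissibility, uniform convergence of the series, and the first bound.

Each term of the series is a continuous polynomial on $Y^{a/2}\times Y^{a/2}$. The truncations $(\pi_Mq,\pi_Mr)$ converge in that space and do not increase $e$ or $e_*$. Hence the identities extend from smooth potentials. In particular,
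\begin{equation}\label{ghat}
\ft g(\xi)=\frac{\ft q(\xi)+\ft{q\gamma}(\xi)}{2z-i\xi},
\end{equation}
which gives the claims about $g$ in $Y^b$. Finally, Cauchy's formula on the circles $|z|=\pi(N+\frac12)$ expresses $\Delta$ in terms of $\cosh p$ and provides the extension.
\end{proof}

\subsection{A priori bounds}
We return to $r=\sigma\bar q$. The next lemma adapts an argument of Oh and Wang \cite{OW}, itself based on \cite{KVZ}.

\begin{lemma}\label{L:apriori}
Let $0<a<1$ and $R>0$. There is $R'$ such that every norm-continuous path in $Y^a$ that starts in $B^a_R$, and along which $\Delta$ is constant, stays in $B^a_{R'}$.
\end{lemma}

\begin{proof}
For $\kk\ge\pi$ and $j\in\Z$, let $\Xi_j=2\pi\Z\cap[2\kk j,2\kk(j+1))$ and $z_j=\kk(1+ij)$. Put
\[
d_j=\kk^{-1/2}\|\ft q\|_{\ell^2(\Xi_j)},\qquad d(q)=\sup_j\jb j^ad_j .
\]
Then $\kk^{-a-1/2}\|q\|_a\les d\les\kk^{-a/2}\|q\|_a$. Since $|2z_j-i\xi|\sim\kk\jb{j-l}$ on $\Xi_l$, Cauchy--Schwarz gives
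\[
e(z_j)\les\sum_l\frac{d_l}{\jb{j-l}}\les d\,\jb j^{-2a/3},\qquad e_*(z_j)\les d .
\]
So all $z_j$ are admissible if $d\le c_0$, with $c_0$ independent of $\kk$. In the same way, at $z=z_j$,
\[
\big|\ft{q\,\sR_-q}(\eta)\big|\les\sum_l\frac{\|\ft q\|_{\ell^2(\Xi_l)}\|\ft q\|_{\ell^2(\eta-\Xi_l)}}{\kk\jb{j-l}}\les d^2\jb j^{-2a/3}.
\]
As $A-A_1=-\int(q\,\sR_-q)u^2$, we get $|A(z_j)-A_1(z_j)|\les d^4\jb j^{-2a}$. On the other hand, $\sigma\Re A_1(z_j)\sim\sum_ld_l^2\jb{j-l}^{-2}$. After decreasing $c_0$, we conclude that
\[
\sup_j\jb j^{2a}|\Re A(z_j)|\sim d^2\qquad\text{whenever }d\le c_0 .
\]
The left side is determined by $\Delta$, because $\cosh p(z_j)=\Delta(z_j)$ and $\Re p(z_j)>0$. Choose $\kk$ with $\kk^{-a/2}R\ll c_0$. A continuity argument gives $d\les\kk^{-a/2}R$ along the whole path.
\end{proof}

\section{Construction of the measures}\label{S:con}

The results of this section hold for both the real and the complex Gaussian measure $\mu_s$.

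\begin{lemma}\label{L:ms}
There is $C_s>0$ such that $\m_s(\xi)^2=C_s|\xi|^{2s}+O(|\xi|^{-2})$ for $\xi\ne0$. Moreover, $\m_s(\xi)^2\ge0$ for all $\xi$.
\end{lemma}

\begin{proof}
Let $\phi(\kk)=2\kk/(4\kk^2+\xi^2)$. As a linear combination of the $\phi(2^{-j}\kk)$, $0\le j\le k$, the function $D\phi$ equals $\kk P(\kk^2,\xi^2)/\prod_{j=0}^k(4^{1-j}\kk^2+\xi^2)$, where $P$ is homogeneous of degree $k$. Since $D$ annihilates $\kk^{-1},\kk^{-3},\dots,\kk^{1-2k}$, we have $D\phi=O(\kk^{-2k-1})$ at infinity. Therefore
\begin{equation}\label{Dphi}
D\phi(\kk)=\frac{c_k\,\kk\,\xi^{2k}}{\prod_{j=0}^k(4^{1-j}\kk^2+\xi^2)} .
\end{equation}
Letting $\kk\to0$ gives $c_k=2\prod_{j=1}^k(1-4^{-j})>0$. Now $\m_s^2=2\int_1^\infty\kk^{2s}D\phi\,d\kk$. The integral over $(0,\infty)$ converges, as $k>s$, and is homogeneous of degree $2s$ in $\xi$. The integral over $(0,1)$ is $O(|\xi|^{-2})$.
\end{proof}

\subsection{The density on bounded sets}
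We fix exponents $a<s$ and $\alpha<s+\frac12$, and sets $\cS_R$, as follows.
\begin{itemize}
\item If $s\le\frac12$, let $a=s/2$, $\alpha=s+\frac12-\frac a4$, and $\cS_R=B^a_R$.
\item If $s>\frac12$, let $\frac12<a<\min(s,1)$, let $\alpha\in(\max(s,1),s+\frac12)$ be a non-integer, and let $\cS_R=\{q\in Y^a:\|q\|_{L^2}\le R\}$.
\end{itemize}
In both cases every ball of $Y^a$ lies in some $\cS_R$. We write $X=C^{\alpha-1}$.

\begin{proposition}\label{P:E}
There is $\theta<2$ with the following property. Let $R>0$ and let $K$ be large. For $q\in\cS_R\cap X$, the integral \eqref{Es} converges absolutely, and $E_s=E^\lo+E^\hi$, where
\[
E^\lo(q)=\int_1^K\kk^{2s}D\Lambda(\kk,q)\,d\kk
\]
is bounded on $\cS_R$. The function $E^\hi$ is $C^1$ for the norm of $Y^a\cap X$, and for some $C$,
\begin{equation}\label{Ehi}
|E^\hi(q)|\les(1+\|q\|_X)^\theta,\qquad|dE^\hi(q)h|\les(1+\|q\|_X)^C\|h\|_{Y^a\cap X}.
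\end{equation}
In particular, $\mathbf 1_{\cS_R}e^{|E_s|}\in L^p(d\mu_s)$ for all $p<\infty$.
\end{proposition}

The proof rests on an estimate for the homogeneous terms.

\begin{lemma}\label{L:Am}
There are $\theta<2$ and $\eta>0$ such that, for $m\ge2$, $\kk\ge1$ and $q\in\cS_R\cap X$,
\[
|D\Re A_m(\kk,q)|\les_{m,R}\kk^{-2s-1-\eta}(1+\|q\|_X)^\theta .
\]
\end{lemma}

\begin{proof}
By taking Fej\'er means we may assume that $q$ is smooth. Put $\mathsf B=1+\|q\|_X$. H\"older's inequality gives $e_*(\kk)\les\kk^{-1/p}\|\ft q\|_{\ell^p}$ for $2\le p<\infty$. Taking $p=2/a$ and using \eqref{cat}, we obtain
\begin{equation}\label{triv}
|A_m(\kk,q)|\le C_R\,(C_R\kk^{-a/2})^{2m-1}\qquad(q\in\cS_R,\ \kk\ge2^{-k}).
\end{equation}

\emph{Case 1: $s\le\frac12$.} Here $k=1$. Apply Lemma \ref{L:hol} with $\beta=\alpha$, and write $b=b_\kk(q)\les\kk^{-\alpha}\mathsf B$. By induction, $[u_j]_\kk\les b^{2j-1}$. Thus \eqref{h2} gives
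\[
|A_m(\kk)|\les\|q\|_{H_\kk^{-1/2}}^2\,b^{2m-2}\les\kk^{-2a}b^{2m-2}.
\]
We use this when $b\le1$ and \eqref{triv} otherwise. For $\kk\ge\frac12$ and $0\le\theta\le2$ we obtain
\[
|A_m(\kk)|\les\kk^{-a}\min(1,b^2)\les\kk^{-a-\alpha\theta}\mathsf B^\theta .
\]
Since $a+2\alpha=2s+1+\frac a2$, any $\theta$ close to $2$ works.

\emph{Case 2: $s>\frac12$.} We claim that
\begin{equation}\label{claim}
|D\Re A_m(\kk)|\les\mathsf B^2\kk^{-1-2\min(k,\alpha)}\log(2\kk).
\end{equation}
As $\min(k,\alpha)>s$, the lemma follows by interpolating with the bound $O(1)$ from \eqref{triv}. Taking $p=2$ above gives $|A_m(\kk)|\les\kk^{-3/2}$, which proves \eqref{claim} if $\mathsf B>\kk^\alpha$. So assume $\mathsf B\le\kk^\alpha$. Splitting $q$ at frequency $\kk$, we see that
\begin{equation}\label{Linf}
\|q\|_{L^\infty}\les\kk^{1/2}+\kk^{1-\alpha}\mathsf B\les\kk .
\end{equation}

Using smooth Littlewood--Paley projections, with $P_{\le1/2}=0$, write $A_m=\sum_NT_N$ over dyadic $N\ge1$, where
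\[
T_N(z)=A_m(z,P_{\le N}q)-A_m(z,P_{\le N/2}q).
\]
Each $T_N$ is a sum of $O(1)$ terms. Each term is formed from $2m$ smooth projections of $q$ or $\bar q$ to frequencies $\les N$, by products, $2m-1$ applications of $\sR_+$, and one integration. One input has frequency $\sim N$. Since the frequencies sum to zero, after a further splitting a second input has frequency $\sim N$ too, unless $N\les1$. We estimate these two inputs in $L^\infty$ by $N^{1-\alpha}\mathsf B$, two others in $L^2$, and the rest in $L^\infty$.

The operator $\sR_+$ has norm $\les|z|^{-1}$ on every $L^p$ if $z$ is real. By Bernstein's inequality and a Neumann series, the same is true for complex $|z|\ge CN$ on functions of frequency $\les N$. For such $z$, therefore,
\begin{equation}\label{TN}
|T_N(z)|\les|z|^{1-2m}N^{2-2\alpha}\mathsf B^2\min(N,\|q\|_{L^\infty})^{2m-4}.
\end{equation}
By \eqref{Linf} and $\alpha>1$, the terms with $N\gtrsim\kk$ contribute $O(\kk^{-1-2\alpha}\mathsf B^2)$.

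If $N\ll\kk$, we expand the rational function $T_N$ as $\sum_{j\ge1}t_jz^{-j}$. By \eqref{TN} on $|z|=CN$, we have $|t_j|\les(CN)^jN^{-1-2\alpha}\mathsf B^2$. By \eqref{sym}, only odd $j$ contribute to $\Re T_N(\kk)$, and $D$ removes those with $j<2k+1$. Hence
\[
|D\Re T_N(\kk)|\les(N/\kk)^{2k+1}N^{-1-2\alpha}\mathsf B^2 .
\]
Summing in $N$ proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:E}]
For large $K$, we have $\Lambda=\sigma\Re\sum_mA_m$ on $\cS_R$ for all $\kk\ge2^{-k}K$. Thus
\[
E^\hi=-\int_1^K\kk^{2s}D\Lambda^{[2]}\,d\kk+\sum_{m\ge2}E^{(m)},\qquad E^{(m)}=\sigma\int_K^\infty\kk^{2s}D\Re A_m\,d\kk .
\]
The first term is a quadratic form with summable symbol. Fix $m_0$ with $am_0>2s+2$. The bound \eqref{triv} also holds for the multilinear forms that define $A_m$. So, for large $K$, the sum over $m>m_0$ and its differential on $Y^a$ converge uniformly and are bounded on $\cS_R$.

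For $m\le m_0$, Lemma \ref{L:Am} gives $|E^{(m)}|\les(1+\|q\|_X)^\theta$ on $\cS_R$. In particular, the homogeneous polynomial $E^{(m)}$ is bounded near the origin of $Y^a\cap X$. By polarization it comes from a bounded multilinear form on that space. This proves \eqref{Ehi}.

The function $\Delta$ is bounded on $[0,K]\times\cS_R$, by compactness if $s\le\frac12$ and by Gronwall's inequality if $s>\frac12$. So $E^\lo$ is bounded. The last assertion holds because $\theta<2$ and $\|q\|_X$ has Gaussian tails.
\end{proof}

This proves the first assertion of Theorem \ref{T:main} and the integrability in (iii). It also shows that $\nu_s(B^a_R)<\infty$ for every $R$.

\subsection{Removal of the cut-off}
In this subsection $\sigma=1$, $0<s<1$, and $\beta=\frac{1+s}2$. Then $k=1$, so that
\begin{equation}\label{Davg}
Df(\kk)=\frac1\kk\int_{\kk/2}^\kk\dd_\ell\big(\ell f(\ell)\big)\,d\ell .
\end{equation}
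Write $\nabla_hf=f(\cdot+h)-f$. Computing symbols shows that
\begin{equation}\label{Gk}
G_\kk(f):=\sum_\xi\frac{4\xi^2|\ft f(\xi)|^2}{(4\kk^2+\xi^2)^{3/2}}
=\|(\sR_+-\sR_-)f\|_{H_\kk^{1/2}}^2=4\kk\int_0^\infty e^{-2\kk h}\|\nabla_hf\|_{H_\kk^{-1/2}}^2dh .
\end{equation}

\begin{lemma}\label{L:pos}
Let $q$ be smooth and $\kk\ge\frac12$. Then $\dd_\kk(\kk\Lambda)\ge0$. If $b_\kk(q)$ is smaller than a constant depending only on $s$, then
\[
\dd_\kk\big(\kk\Lambda-\kk\Lambda^{[2]}\big)\ge-Cb_\kk(q)^2G_\kk(q).
\]
\end{lemma}

\begin{proof}
For $z=\kk$ and $r=\bar q$, solutions of \eqref{ric} satisfy
\begin{equation}\label{mod}
\dd|u|^2=2(1-|u|^2)\Re(qu)-4\kk|u|^2,\qquad\dd|v|^2=4\kk|v|^2-2(1-|v|^2)\Re(\bar qv).
\end{equation}
So the forward period map for $u$ and the backward period map for $v$ send the closed unit disc holomorphically into the open disc. Each has a unique fixed point, which is attracting and hence analytic in $\kk>0$. This gives unique periodic solutions with $|u|,|v|<1$. Dividing \eqref{mod} by $1-|u|^2$ and $1-|v|^2$ and integrating, we find
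\[
\Re A=2\kk\int_\T\frac{|u|^2}{1-|u|^2}=2\kk\int_\T\frac{|v|^2}{1-|v|^2}.
\]
In particular $\Lambda=\Re A$. Since $\dd_\kk A=\int\gamma$ and $\gamma=2\sum_{n\ge1}(-uv)^n$,
\begin{equation}\label{squares}
\dd_\kk(\kk\Lambda)=\kk\sum_{n\ge1}\|\bar u^n+(-v)^n\|_{L^2}^2\ge\kk\|y\|_{L^2}^2,\qquad y:=\bar u-v .
\end{equation}
This proves the first claim.

Now let $b=b_\kk(q)$ be small. By \eqref{h1} and the contraction principle, $[u]_\kk+[v]_\kk\les b$. Let $y_1=(\sR_+-\sR_-)q$ and $F=\bar qv^2$. Then $\kk\|y_1\|_{L^2}^2=\dd_\kk(\kk\Lambda^{[2]})$, and \eqref{ric} gives
\begin{equation}\label{yy}
y-y_1=-(\sR_+-\sR_-)F-\sR_+\big(\bar q(\bar u+v)y\big).
\end{equation}
By \eqref{h2}, \eqref{h3} and $v=\sR_-(q-F)$,
\[
\|\nabla_hF\|_{H_\kk^{-1/2}}\les b^2\big(\|\nabla_hq\|_{H_\kk^{-1/2}}+\|\nabla_hv\|_{H_\kk^{1/2}}\big)
\les b^2\big(\|\nabla_hq\|_{H_\kk^{-1/2}}+\|\nabla_hF\|_{H_\kk^{-1/2}}\big).
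\]
We absorb the last term and use \eqref{Gk} to get $G_\kk(F)\les b^4G_\kk(q)$. The last term of \eqref{yy} has $H^{1/2}_\kk$-norm $\les b^2\|y\|_{H^{1/2}_\kk}$. Absorbing again, we obtain $\|y-y_1\|_{H_\kk^{1/2}}\les b^2G_\kk(q)^{1/2}$. Therefore
\[
\kk\|y\|_{L^2}^2\ge\kk\|y_1\|_{L^2}^2-2\kk\|y_1\|_{L^2}\|y-y_1\|_{L^2}\ge\dd_\kk(\kk\Lambda^{[2]})-Cb^2G_\kk(q).\qedhere
\]
\end{proof}

\begin{remark}\label{R:same}
For real $q$, the functions $\gamma$ and $g_-$ of \cite{CF} are our $\gamma$ and $g+\wt g$. The conserved quantity used there is thus $\int qg_-/(2+\gamma)=\frac12\int q(u+v)=\Lambda$.
\end{remark}

\begin{proposition}\label{P:finite}
If $\sigma=1$ and $0<s<1$, then $e^{-E_s}\in L^1(d\mu_s)$.
\end{proposition}

\begin{proof}
For dyadic $K\ge1$ and a small constant $c_0$, let $\Omega_K=\{b_K(q)\le c_0\}$. By \eqref{bk} and $\beta<s+\frac12$, these sets increase to a set of full measure. Lemma \ref{L:pos}, \eqref{bk} and \eqref{Davg} show that, on $\Omega_K$,
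\[
D\Lambda\ge0\quad(\kk\ge1),\qquad D[\Lambda-\Lambda^{[2]}]\ge-Cc_0^2(K/\kk)^{1+s}G_\kk(q)\quad(\kk\ge2K).
\]
These inequalities pass from smooth $q$ to general $q$ through Fej\'er means. Put
\[
\mathsf n_K(\xi)=2\int_{2K}^\infty\kk^{2s}D\phi\,d\kk\sim\xi^2(K+|\xi|)^{2s-2},
\]
with $D\phi$ as in \eqref{Dphi}. Integrating in $\kk$, we obtain
\begin{equation}\label{lower}
-E_s(q)\le\frac12\sum_\xi\big(\m_s^2-\mathsf n_K+\varepsilon_K\big)(\xi)\,|\ft q(\xi)|^2\qquad\text{on }\Omega_K,
\end{equation}
where
\[
\varepsilon_K(\xi)=Cc_0^2K^{1+s}\int_{2K}^\infty\frac{\kk^{s-1}\xi^2\,d\kk}{(\kk+|\xi|)^3}\le C'c_0^2\Big(\frac K{K+|\xi|}\Big)^{1+s}\mathsf n_K(\xi).
\]
Fix $c_0$ so that also $C'c_0^2\le\frac12$.

Let $\mathsf w=1+\m_s^2$ and $\mathsf w_K=1+\mathsf n_K-\varepsilon_K$, so that $1+\frac12\mathsf n_K\le\mathsf w_K\le\mathsf w$. Let $\mu^K$ be the Gaussian measure with quadratic form $\frac12\sum\mathsf w_K|\ft q|^2$. By \eqref{lower},
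\[
\mathbf 1_{\Omega_K}\,d\nu_s\le Z_K\,d\mu^K,\qquad Z_K=\prod_\xi\frac{\mathsf w(\xi)}{\mathsf w_K(\xi)} .
\]
For $|\xi|\le K$, each factor is $O(K^{2s})$. For $|\xi|>K$ we have $\m_s^2-\mathsf n_K\les K^{2s+2}\xi^{-2}$, so each factor is $1+O((K/|\xi|)^{1+s})$. Hence $\log Z_K\les K\log(2K)$.

It remains to show that $\Omega_{K/2}^c$ is very unlikely under $\mu^K$. Fix $\beta'$ with $\beta<\beta'<\min(1,s+\frac12)$. For $0<h\le3/K$,
\[
\int\Big|\int_x^{x+h}q\Big|^2d\mu^K\les\sum_{|\xi|\le K}\frac{h^2}{1+K^{2s-2}\xi^2}+\sum_{|\xi|>K}\frac{h^{2\beta'}}{|\xi|^{2-2\beta'+2s}}\les K^{-1-s}(Kh)^{2\beta'} .
\]
By the theorems of Kolmogorov and Fernique, the $\beta$-H\"older seminorms of the processes
\[
[0,3]\ni t\mapsto K^{\frac{1+s}2}\int_{j/K}^{(j+t)/K}q\,dx,\qquad0\le j<K,
\]
have Gaussian tails, uniformly in $j$ and $K$. A union bound gives $\mu^K(b_{K/2}>c_0)\les Ke^{-cK^{1+s}}$. Therefore
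\[
\nu_s(\Omega_K\setminus\Omega_{K/2})\les\exp\big(CK\log(2K)-cK^{1+s}\big).
\]
This is summable over dyadic $K\ge2$ because $s>0$. Finally, $\nu_s(\Omega_1)\le Z_1$.
\end{proof}

\section{Global dynamics}\label{S:flow}

In this section we prove Theorem \ref{T:flow} for \eqref{cmkdv}, and hence for \eqref{rmkdv}. Fix $0<a<1$ and $R>0$. Let $\cO$ be the set of points that can be joined to $B^a_R$ by a norm-continuous path along which $\Delta$ is constant. By Lemma \ref{L:apriori}, $\cO\subset B^a_{R'}$. Take $N_0$ so large that Lemma \ref{L:ric} applies with radius $R'+2$, both for $a$ and for $a/2$. We will enlarge $N_0$ finitely many times. We use the positively oriented circles
\[
C_N=\{|z|=\pi(N+\tfrac12)\},\ \ N\ge N_0,\qquad\Gamma_n=\{|z-i\pi n|=1\},\ \ |n|>N_0 .
\]

\subsection{Commuting flows}
The Hamiltonian vector field $X_F$ of a real function $F$ is defined by $dF(q)h=2\sigma\Im\int\overline{X_F}\,h$. If $F$ is the restriction of a holomorphic function of $(q,r)$, this means $X_F=-i\,\delta F/\delta r$ and $\sigma\overline{X_F}=i\,\delta F/\delta q$. We call $F$ a \emph{spectral Hamiltonian} if
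\[
F=\Re\sum_{j=1}^4\int_\cD A(z)^j\,d\ell_j(z),\qquad\int_\cD|z|^a\,d|\ell_j|<\infty,
\]
for some complex measures $\ell_j$.

\begin{lemma}\label{L:spec}
Let $F$ be a spectral Hamiltonian. Then $X_F$ is real analytic on $\{\|q\|_a<R'+2\}$. On $B^a_{R'+1}$ it is bounded and Lipschitz for both $\|\cdot\|_a$ and $\|\cdot\|_{a/2}$. Its flow conserves $A|_\cD$ and $\Delta$, is global on $\cO$, and preserves $\cO$. Smooth data give smooth solutions. Any two such flows commute on $\cO$.
\end{lemma}

\begin{proof}
By \eqref{sym}, we may symmetrize the $\ell_j$ and omit the real part. By \eqref{Aid}, we then have $X_F=-i\int g\,d\ell$ and $\sigma\overline{X_F}=i\int\wt g\,d\ell$, with $d\ell=\sum_jjA^{j-1}d\ell_j$. Lemma \ref{L:ric} and Cauchy's estimates give the bounds, and show that $X_F$ is also analytic with values in $W$.

By \eqref{invol}, $dA(w)X_F=0$ for $w\in\cD$. So $A$ and $\Delta$ are conserved, and solutions that start in $\cO$ stay there and are global. For a second spectral Hamiltonian $G$ we have $\Im\int\overline{X_F}X_G=0$. Differentiating this identity and using the symmetry of the Hessians of $F$ and $G$ gives $[X_F,X_G]=0$.

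Finally, the flow is a smooth map that commutes with translations. If $q$ is smooth, then $h\mapsto q(\cdot+h)$ is a smooth curve in $Y^a$. The same is then true of the solution, so all its derivatives lie in $Y^a$.
\end{proof}

Write $F_n=p-i\pi n$ and define
\[
H_N=-\frac2\pi\oint_{C_N}p^4\,dz,\qquad I_n=\frac1{\pi i}\oint_{\Gamma_n}F_n\,dz,\qquad J_n=\frac1{3\pi i}\oint_{\Gamma_n}F_n^3\,dz .
\]
By \eqref{sym} these functions are real, so they are spectral Hamiltonians. We denote by $\Phi^N_t$ the flow of
\begin{equation}\label{VN}
V_N:=X_{H_N}=-\frac1{\pi i}\oint_{C_N}(2p)^3g\,dz .
\end{equation}

As in \cite{KM}, we use that $F_n^2$ extends holomorphically inside $\Gamma_n$. Indeed, $|F_n|\le1.1$ on $\Gamma_n$ for large $N_0$, and $\cosh F_n=(-1)^n\Delta$. So $|(-1)^n\Delta-1|<1$ on $\Gamma_n$, and hence inside it. The function $\arccosh^2$ is holomorphic on the disc of radius $1$ about $1$, and $F_n^2=\arccosh^2((-1)^n\Delta)$. Expanding $p^4=(i\pi n+F_n)^4$, we therefore get
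\begin{equation}\label{HNN}
H_{N'}-H_N=\sum_{N<|n|\le N'}\big(-(2\pi n)^3I_n+24\pi nJ_n\big).
\end{equation}

\begin{lemma}\label{L:per}
For $|n|>N_0$, the time-$2\pi$ map of $X_{I_n}$ is the identity on $\cO$.
\end{lemma}

\begin{proof}
We use the following theorem of Gr\'ebert and Kappeler \cite[Theorem 20.2]{GK}. For $\sigma=1$ there is a canonical real analytic diffeomorphism from $L^2(\T;\C)$ onto $\ell^2(\Z;\C)$ under which the actions become the squared moduli of the coordinates. The flow of each action is thus a rotation of period $2\pi$. Near the origin of $L^2$, the actions are the contour integrals $I_n$; see \cite[Sections 2 and 3]{KM}, where the spectral parameter is $iz$ and the index is $-n$.

Consider the holomorphic vector field $(-i\,\delta I_n/\delta r,\ i\,\delta I_n/\delta q)$ with $q,r$ independent. It vanishes at the origin, so its time-$2\pi$ map $\Psi$ is holomorphic on a small ball of $Y^{a/2}\times Y^{a/2}$. For each $M$, the theorem above shows that $\Psi$ fixes $(q,\bar q)$ for all sufficiently small $q=\pi_Mq$. By the identity theorem, $\Psi$ fixes all pairs of trigonometric polynomials in the ball. By approximation, it fixes all small pairs in $Y^a\times Y^a$.

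Now restrict to $r=\sigma\bar q$. The time-$2\pi$ map of $X_{I_n}$ is real analytic on a neighborhood of the norm-connected set $\cO$, and it is the identity near $0\in\cO$. Hence it is the identity on $\cO$.
\end{proof}

The next lemma expresses the flow of $J_n$ through these periodic flows, up to a small error.

\begin{lemma}\label{L:freq}
If $N_0$ is large, then for $q\in\cO$ and $|n|>N_0$,
\[
dJ_n=\sum_{|m|>N_0}\Omega_{nm}\,dI_m+\oint_{C_{N_0}}\zeta_n(w)\,dA(w)\,dw .
\]
The coefficients depend on $q$ only through $A|_\cD$, and
\[
|\Omega_{nm}|\les|n|^{-\delta}\jb{n-m}^{-2},\qquad|\zeta_n(w)|\les_{N_0}|n|^{-2-\delta}.
\]
\end{lemma}

\begin{proof}
In this proof, primes denote $z$-derivatives. Consider the points that lie on or outside $C_{N_0}$ and on or outside every $\Gamma_m$. There, \eqref{Dbd} and Cauchy's estimate give $p'=1+O(|z|^{-\delta})$. Hence
\[
\frac{\Delta'}{\sinh z}=p'\,(\cosh A+\coth z\sinh A)=1+O(|z|^{-\delta}).
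\]
By Rouch\'e's theorem, the zeros of $\Delta'$ outside $C_{N_0}$ are simple, with exactly one zero $z_m$ inside each $\Gamma_m$. By the argument principle,
\[
z_m-i\pi m=-\frac1{2\pi i}\oint_{\Gamma_m}\log\frac{\Delta'}{\sinh z}\,dz=O(|m|^{-\delta}).
\]

Evaluate all differentials on a fixed vector in $Y^a$. The function $f=d\Delta/\Delta'$ is meromorphic on $\C$. On the contours it equals $dA/p'=O(|z|^{-\delta})$. Thus its residue $c_m$ at $z_m$ is $O(|m|^{-\delta})$. Applying Cauchy's formula between $C_{N_0}$ and $C_N$ and letting $N\to\infty$, we get, outside $C_{N_0}$,
\begin{equation}\label{ML}
f(z)=\sum_{|m|>N_0}\frac{c_m}{z-z_m}+\frac1{2\pi i}\oint_{C_{N_0}}\frac{dA(w)}{p'(w)(z-w)}\,dw .
\end{equation}

The integral $\frac1{2\pi i}\oint_{\Gamma_n}F_n^jp'f\,dz$ equals $\frac12dI_n$ for $j=0$ and $\frac12dJ_n$ for $j=2$. Since $F_n=z-i\pi n+O(|n|^{-\delta})$ on $\Gamma_n$, integration by parts gives
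\begin{align*}
\frac1{2\pi i}\oint_{\Gamma_n}\frac{F_n^jp'}{z-w}\,dz
&=\frac1{2\pi i(j+1)}\oint_{\Gamma_n}\frac{F_n^{j+1}}{(z-w)^2}\,dz\\
&=(w-i\pi n)^j\,\mathbf 1_{\{|w-i\pi n|<1\}}+O\big(|n|^{-\delta}\operatorname{dist}(w,\Gamma_n)^{-2}\big).
\end{align*}
Inserting \eqref{ML}, we obtain
\[
\tfrac12dI_n=c_n+(Tc)_n+\oint_{C_{N_0}}\tau_n\,dA\,dw,\qquad
\tfrac12dJ_n=(\wt Tc)_n+\oint_{C_{N_0}}\wt\tau_n\,dA\,dw .
\]
Here the coefficients depend only on $A|_\cD$, and
\[
|T_{nm}|+|\wt T_{nm}|\le C|n|^{-\delta}\jb{n-m}^{-2},\qquad|\tau_n(w)|+|\wt\tau_n(w)|\les_{N_0}|n|^{-2-\delta},
\]
with $C$ independent of $N_0$. We have $\sum_l\jb{n-l}^{-2}\jb{l-m}^{-2}\les\jb{n-m}^{-2}$. So, for large $N_0$, the Neumann series inverts $1+T$ on $\ell^\infty$, and the inverse has entries $O(\jb{n-m}^{-2})$. The lemma follows with $\Omega=\wt T(1+T)^{-1}$ and $\zeta_n=2\wt\tau_n-2\sum_m\Omega_{nm}\tau_m$.
\end{proof}

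\subsection{Convergence of the flows}

\begin{proposition}\label{P:cauchy}
For $q\in B^a_R$, $t\in\R$, $\xi\in2\pi\Z$ and $N'>N\ge N_0$,
\[
\big|\ft{\Phi^{N'}_tq}(\xi)-\ft{\Phi^N_tq}(\xi)\big|\les_{a,R,\xi}(1+|t|)N^{-\delta}.
\]
\end{proposition}

\begin{proof}
The flows commute, so $\Phi_t^{N'}q$ is the image of $q_1=\Phi_t^Nq\in\cO$ under the time-$t$ flow of $H_{N'}-H_N$. Insert Lemma \ref{L:freq} in \eqref{HNN}, take real parts, and freeze the coefficients at $q_1$. This yields real constants $\omega_m$ and a function $\zeta$ such that
\[
G=\sum_{|m|>N_0}\omega_mI_m+G_0,\qquad G_0=\Re\oint_{C_{N_0}}\zeta(w)A(w)\,dw,
\]
satisfies $dG=d(H_{N'}-H_N)$ at every point of $\cO$ with the same $A|_\cD$ as $q_1$. Moreover,
\begin{equation}\label{small}
\|\zeta\|_{L^\infty}+\sup_{|m|\le N/2}|\omega_m|\les\sum_{|n|>N}|n|^{-1-\delta}\les N^{-\delta}.
\end{equation}
For fixed $N'$ we have $\omega_m=O(m^{-2})$, so $G$ is a spectral Hamiltonian. Since $A$ is conserved, $G$ and $H_{N'}-H_N$ have the same trajectory through $q_1$.

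Choose $\vartheta_m\equiv t\omega_m$ modulo $2\pi$ with $|\vartheta_m|\le\min(\pi,|t\omega_m|)$. Then $\vartheta_m=t\omega_m$ for all but finitely many $m$. By Lemmas \ref{L:spec} and \ref{L:per}, the time-$t$ map of $X_G$ agrees on $\cO$ with the time-one map of
\[
Z=\sum_m\vartheta_mX_{I_m}+tX_{G_0}.
\]
For $\xi\ne2\pi m$, the term $\ft q(\xi)/(2z-i\xi)$ in \eqref{ghat} has zero integral over $\Gamma_m$. So, by \eqref{Dbd},
\[
|\ft{X_{I_m}}(\xi)|=\frac1\pi\bigg|\oint_{\Gamma_m}\frac{\ft{q\gamma}(\xi)}{2z-i\xi}\,dz\bigg|\les_\xi|m|^{-1-\delta}.
\]
The final bound also holds for $\xi=2\pi m$, as the constant may depend on $\xi$. By \eqref{small}, we have on all of $\cO$
\[
|\ft Z(\xi)|\les_\xi|t|N^{-\delta}+\sum_{|m|>N/2}|m|^{-1-\delta}\les(1+|t|)N^{-\delta}.
\]
Integrating over a unit time interval completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:flow}]
By Lemma \ref{L:spec}, each $\Phi^N$ is continuous from $\R\times B^a_R$ to $B^a_{R'}$. By Proposition \ref{P:cauchy}, these maps converge, uniformly for bounded $t$, to a continuous map $\Phi$ that conserves $\Delta$. It remains to identify $\Phi$ on smooth data.

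Let $q$ range over a bounded subset of $C^\infty(\T)$. Truncations of the formal solutions of \eqref{ric} in powers of $1/z$ solve these equations up to arbitrarily high order. By the contraction property noted after \eqref{cat}, the formal series are asymptotic expansions in $W$ as $z\to\infty$ in $\cD$. Computing the first terms gives
\begin{align*}
A&=\frac{\int qr}{2z}+\frac{\int rq'}{(2z)^2}+O(|z|^{-3}),\\
g&=\frac q{2z}+\frac{q'}{(2z)^2}+\frac{q''-2q^2r}{(2z)^3}+\frac{q'''-6qrq'}{(2z)^4}+O(|z|^{-5}).
\end{align*}
Thus $(2p)^3=(2z)^3+12z\int qr+6\int rq'+O(|z|^{-1})$. By \eqref{VN}, $V_N(q)$ equals the right side of \eqref{cmkdv} up to $O(N^{-1})$ in $W$.

The coefficients in the expansion of $A$ are the classical polynomial conservation laws \cite{FT}. For either sign of $\sigma$ they control every Sobolev norm, by the Gagliardo--Nirenberg inequality. Hence, for smooth $q$, the functions $\Phi^N_tq$ are bounded in $C^\infty(\T)$ uniformly in $N$ and $t$. Letting $N\to\infty$ in $\dd_t\Phi^N_tq=V_N(\Phi^N_tq)$ shows that $\Phi_tq$ is the unique smooth solution of \eqref{cmkdv}. Smooth functions are dense in each ball, so the extension is unique, does not depend on $a$ or $R$, and has the group property.
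\end{proof}

\section{Invariance}\label{S:inv}

We treat the real and complex phase spaces together, with $a$ and $X$ as in Section \ref{S:con}. We first check that the truncated vector fields preserve volume.

\begin{lemma}\label{L:div}
The vector field $V_N$ is real-valued at real-valued $q$. In both phase spaces, $\pi_MV_N$ is divergence free on the range of $\pi_M$.
\end{lemma}

\begin{proof}
In the complex case, $\pi_MV_N$ is the Hamiltonian vector field of the restriction of $H_N$. For real $q$, the recursions for $u$ and $v$ give $u(-z)=-\sigma v(z)$. Hence $p$ is odd and $g(-z)=-\sigma\wt g(z)$. Substituting $z\mapsto-z$ in \eqref{VN}, we may replace $g$ there by $\frac12(g-\sigma\wt g)$. By \eqref{gid},
\[
2z(g-\sigma\wt g)=\sigma\,\dd(\wt g+\sigma g),
\]
and by \eqref{Aid}, $\wt g+\sigma g$ is the gradient of $A$ on the real phase space. Therefore
\[
V_N=\dd\,\frac{\delta}{\delta q}\bigg[-\frac\sigma{2\pi i}\oint_{C_N}p^4\,\frac{dz}z\bigg].
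\]
The bracket is real, as $p(\bar z)=\overline{p(z)}$. The Jacobian of $\pi_MV_N$ is thus the product of an antisymmetric and a symmetric matrix, and has zero trace.
\end{proof}

We use the following fact twice. Let $\nu$ be a finite Borel measure on a compact metric space, and let $f_j\to f$ be a uniformly convergent sequence of continuous maps from a compact set $S$ into that space. Then
\begin{equation}\label{usc}
\limsup_j\nu(f_j(S))\le\nu(f(S)),
\end{equation}
because $f_j(S)$ eventually lies in any given neighborhood of the compact set $f(S)$.

\begin{proposition}\label{P:invN}
Let $R>0$ and $N\ge N_0$. Then $\nu_s(S)\le\nu_s(\Phi^N_tS)$ for all $t\in\R$ and all Borel sets $S\subset B^a_R$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{P:E} on a set containing $B^a_{R'+2}$. Write $V=V_N$, $B=B^a_{R'+1}$ and $q_M=\pi_Mq$. On $B$, define
\[
d\nu^\hi=e^{-E^\hi(q)}d\mu_s,\qquad d\nu^M=e^{-E^\hi(q_M)}d\mu_s .
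\]
Fix $\alpha'\in(\alpha,s+\frac12)$. Then $\sup_M\|q_M\|_X\les\|q\|_{C^{\alpha'-1}}$, which has Gaussian tails. Also $q_M\to q$ in $Y^a\cap X$ almost surely. By \eqref{Ehi} and dominated convergence, $\nu^M\to\nu^\hi$ in total variation.

Let $\Psi^M_t$ be the flow of $\dd_tq=\pi_MV(q_M)$. There is $t_0>0$, independent of $M$, such that $\Psi^M_t(B^a_{R'})\subset B$ for $|t|\le t_0$. By Lemma \ref{L:spec}, $\|\pi_MV(q_M)-V(q)\|_{a/2}\les M^{-a/2}$ on $B$. By Gronwall's inequality, $\Psi^M_t\to\Phi^N_t$ in $Y^{a/2}$, uniformly on $\cO$.

On smooth functions,
\[
Q_s+E^\hi=\tfrac12\|q\|_{L^2}^2+\int_K^\infty\kk^{2s}D\Lambda\,d\kk .
\]
This is conserved by the flow of $V$, since the mass is the first coefficient in the expansion of $A$. Also $dQ_s(q_M)$ annihilates the range of $\pi_{>M}$. Hence
\[
-d(Q_s+E^\hi)(q_M)\,\pi_MV(q_M)=dE^\hi(q_M)\,\pi_{>M}V(q_M).
\]
The flow $\Psi^M_t$ fixes the high modes. By Lemma \ref{L:div}, it preserves Lebesgue measure on the low modes. So, for compact $S\subset\cO$ and $|t|\le t_0$,
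\begin{equation}\label{almost}
\big|\nu^M(\Psi^M_tS)-\nu^M(S)\big|\le t_0\int_B\big|dE^\hi(q_M)\,\pi_{>M}V(q_M)\big|\,d\nu^M .
\end{equation}

We claim that, for some $\eta>0$ and all $q\in B\cap X$,
\begin{equation}\label{smooth}
\|\pi_{>M}V(q)\|_{Y^a\cap X}\les_NM^{-\eta}(1+\|q\|_X)^C .
\end{equation}
Indeed, $V$ is bounded in $Y^1\cap W$ by \eqref{Dbd}. This suffices if $s\le\frac12$, since then $\alpha<1$. If $s>\frac12$, we start from $|u|,|v|\le\frac12$ and bootstrap in \eqref{ric}. This bounds $u$, $v$, and hence $g$, in $C^\alpha$ by a polynomial in $\|q\|_{C^{\alpha-1}}$, uniformly for $z\in C_N$. The claim follows.

By \eqref{Ehi} and \eqref{smooth}, the right side of \eqref{almost} is $O(M^{-\eta})$. Together with \eqref{usc}, this gives
\[
\nu^\hi(S)\le\nu^\hi(\Phi^N_tS)
\]
for compact $S\subset\cO$ and $|t|\le t_0$. Since $\Phi^N_tS$ is again a compact subset of $\cO$, iteration gives all $t$. Inner regularity extends the inequality to Borel sets $S\subset B^a_R$. Finally, $d\nu_s=e^{-E^\lo}d\nu^\hi$ on $B$, and $E^\lo$ is conserved. We apply the inequality to $S\cap\{e^{-E^\lo}>\ell\}$ and integrate over $\ell>0$.
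\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The measure $\nu_s$ is finite on $B^a_{R'}$. So Propositions \ref{P:cauchy} and \ref{P:invN} and \eqref{usc} give $\nu_s(S)\le\nu_s(\Phi_tS)$ for compact $S\subset B^a_R$. By inner regularity and by letting $R\to\infty$, the same holds for all Borel sets $S\subset Y^a$. Applying this to $\Phi_tS$ and $-t$ gives equality.

Now let $s>\frac12$. On balls of $Y^a$, convergence implies convergence in $L^2$. Hence $\Phi_t$ conserves the mass, and the $L^2$-flow of \eqref{mkdv} is $\Phi_t$ followed by the translation by $c(q)=6\sigma t\|q\|_{L^2}^2$. Both $\nu_s$ and $c$ are translation invariant. So, for measurable $f\ge0$,
\[
\int f\big(q(\cdot+c(q))\big)\,d\nu_s=\int\!\!\int_\T f\big(q(\cdot+c(q)+y)\big)\,dy\,d\nu_s=\int f\,d\nu_s .
\]
This proves (i). Parts (ii) and (iii) now follow from Propositions \ref{P:finite} and \ref{P:E}.

For (iv), let $\mathcal N(q)=\sup_t\|\Phi_tq\|_a$. By Theorem \ref{T:flow}, this is a finite Borel function on $Y^a$. It is invariant under $\Phi_t$ and under translations, and $\{\mathcal N\le j\}\subset B^a_j$. We take $\chi$ to be a suitable multiple of
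\[
\sum_{j\ge1}2^{-j}\big(1+\nu_s(B^a_j)\big)^{-1}\mathbf 1_{\{\mathcal N\le j\}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:qi}]
The proofs of (i) and (iv) used three facts: $Q_s$ is diagonal with symbol $\sim\jb\xi^{2s}$, $E_s$ satisfies Proposition \ref{P:E}, and $Q_s+E^\hi$ is conserved by $V_N$ on smooth functions. Let $c=\lambda/C_s$.

If $s>\frac14$, we apply the argument to $(cQ_s,cE_s)$. By Lemma \ref{L:ms},
\[
\frac{c\,(1+\m_s(\xi)^2)}{\lambda\jb\xi^{2s}}-1=O\big(\jb\xi^{-2s}+\jb\xi^{-2}\big),
\]
which is square summable. So the two Gaussian measures are equivalent by Kakutani's theorem.

If $s\le\frac14$, we apply the argument to
\[
Q=\tfrac\lambda2\|q\|_{H^s}^2,\qquad E=cE_s-\tfrac12\sum_\xi\big(\lambda\jb\xi^{2s}-c\,\m_s(\xi)^2\big)|\ft q(\xi)|^2 .
\]
The added quadratic form has summable symbol by Lemma \ref{L:ms}, so it may be included in $E^\hi$. Moreover, $Q+E=c(Q_s+E_s-\frac12\|q\|_{L^2}^2)$ on smooth functions. The three facts therefore hold.

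The last assertion is the Poincar\'e recurrence theorem for $\Phi_1$ on the separable space $H^\rho(\T)$.
\end{proof}

\section{On the cubic NLS and the complex mKdV}\label{S:NLS}

We finish with the Wick-ordered cubic NLS
\begin{equation}\label{nls}
i\dd_tq=-\dd_x^2q+2\sigma\Big(|q|^2-2\int_\T|q|^2dx\Big)q .
\end{equation}
Global dynamics in $\mathcal FL^p(\T)$, $p<\infty$, are already known for this equation \cite{GH,OW}, so the new part concerns the measures.

\begin{theorem}\label{T:NLS}
Let $\sigma=\pm1$, and let $\mu_s$ and $\nu_s$ be defined on complex-valued distributions. Then Theorems \ref{T:main} and \ref{T:flow} and Corollary \ref{C:qi}, apart from the statement about \eqref{mkdv}, hold with \eqref{rmkdv} replaced by \eqref{cmkdv} or by \eqref{nls}. For $s>\frac12$, the measure $\nu_s$ is also invariant under the $L^2$-flow of $i\dd_tq=-\dd_x^2q+2\sigma|q|^2q$.
\end{theorem}

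\begin{proof}
The proofs above were written for \eqref{cmkdv}. For \eqref{nls} we use instead the spectral Hamiltonians
\[
H_N=-\frac4{3\pi i}\oint_{C_N}p^3\,dz,\qquad V_N=\frac1\pi\oint_{C_N}(2p)^2g\,dz .
\]
For smooth $q$ we have $(2p)^2=(2z)^2+4\int qr+O(|z|^{-1})$. So $V_N\to i(q''-2q^2r+4q\int qr)$, which is the vector field of \eqref{nls}. Identity \eqref{HNN} becomes
\[
H_{N'}-H_N=\sum_{N<|n|\le N'}\big((2\pi n)^2I_n-4J_n\big).
\]
The proof of Proposition \ref{P:cauchy} only requires the coefficient of $J_n$ to be $O(|n|)$. The remaining arguments are unchanged.

In $L^2$, the unrenormalized flow \cite{B93} differs from that of \eqref{nls} by the factor $e^{-4i\sigma t\|q\|_{L^2}^2}$. Both $\mu_s$ and $\Delta$ are invariant under constant phase rotations. We conclude by averaging over phases, as we did over translations in the proof of Theorem \ref{T:main}.
\end{proof}

\end{document}
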